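\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cory}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\QED}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Hdim}{\operatorname{Hdim}}
\newcommand{\Ddim}{\operatorname{Ddim}}

\begin{document}
\title{SEMI-CONTINUITY OF DIMENSION\\ WITHOUT CONFORMALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamical dimension of an iterated function system is the supremum of the Hausdorff dimensions of its ergodic measures. We prove that it is lower semi-continuous in the $C^1$-topology at every system of contracting diffeomorphisms in $\R^d$ with H\"older continuous derivatives. No conformality, domination, irreducibility or separation is assumed, and the perturbations need only be $C^1$. This confirms, for this notion of dimension, the suggestion of Veerman and Jonker that semi-conformality can be removed from their semi-continuity theorem. We also prove that, under a uniform H\"older bound, the dimension of an individual ergodic measure is lower semi-continuous whenever entropy and Lyapunov exponents converge. In particular, the dimension of a self-affine measure is lower semi-continuous jointly in the matrices, translations and weights.
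\end{abstract}

\section{Introduction}

Let $\bar I$ be the closed unit ball in $\R^d$. A {\em system} is a non-empty $C^1$-compact family $\F$ of contracting diffeomorphisms of $\bar I$ into its interior. The systems form a space $\G$ with the $C^1$-topology; details are in section \ref{definitions}. We call a system {\em H\"older} if its members have H\"older continuous derivatives. Each system has an invariant set $\Lambda(\F)=\bigcup_{f\in\F}f(\Lambda(\F))$, whose Hausdorff dimension we denote by $\Hdim(\F)$. The pieces of this union may overlap in any way.

Veerman and Jonker \cite{VJ} proved that $\Hdim$ is lower semi-continuous at H\"older systems that are semi-conformal, meaning that the eccentricity of the derivative of a composition grows subexponentially with its length. They suggested that this restriction might be removed entirely, possibly for another notion of dimension. We show that this is the case for the following standard notion (see \cite{DS}).

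\begin{defn}
For a finite family $F=(f_a)_{a\in\A}$ and an ergodic shift-invariant probability measure $\nu$ on $\A^\Z$, let $\dim(F,\nu)$ be the Hausdorff dimension of the image of $\nu$ under the coding map. The dynamical dimension $\Ddim(\F)$ is the supremum of $\dim(F,\nu)$ over all finite families $F$ of members of $\F$ and all ergodic $\nu$.
\end{defn}

\begin{theo}\label{main}
Every H\"older system is a point of lower semi-continuity of $\Ddim$ on $\G$.
\end{theo}

We always have $\Ddim\le\Hdim$. For semi-conformal systems the two agree, since the lower bounds in \cite{VJ} are carried by the uniform measures on separated subsystems. So Theorem \ref{main} contains the semi-continuity theorem for the dimension in \cite{VJ}.

Theorem \ref{main} follows from a more precise statement. Given $W\subset\A^n$, concatenate independent, uniformly chosen words of $W$ into a bi-infinite sequence, and shift it by a uniformly chosen integer in $[0,n)$. The resulting measure $\nu_W$ is ergodic and has entropy $\frac1n\log|W|$.

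\begin{theo}\label{robust}
Let $F$ be a finite H\"older family, let $\nu$ be ergodic, and let $\epsilon>0$. There are $n$, a set $W\subset\A^n$ and a $C^1$-neighborhood $\mathcal U$ of $F$ such that
\[
\dim(G,\nu_W)\ge\dim(F,\nu)-\epsilon\qquad\text{for all }G\in\mathcal U .
\]
\end{theo}

We change the measure here because the Lyapunov exponents of a fixed measure need not depend continuously on the system. When they do converge, no change is needed.

\begin{theo}\label{measures}
Let $F_i\to F$ in the $C^1$-topology, where all families are indexed by $\A$ and the derivatives have a common H\"older exponent and constant. Let $\nu_i\to\nu$ weakly, all these measures being ergodic. If the entropy and the Lyapunov exponents of $(F_i,\nu_i)$ converge to those of $(F,\nu)$, then
\[
\liminf_{i\to\infty}\dim(F_i,\nu_i)\ge\dim(F,\nu).
\]
\end{theo}

\begin{cory}\label{affine}
The dimension of the self-affine measure defined by invertible contractions $x\mapsto M_ax+t_a$ of $\R^d$ and positive weights $p_a$ is a lower semi-continuous function of $(M_a,t_a,p_a)_{a\in\A}$.
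\end{cory}

For the invariant set itself we obtain the following. Here $s(F)$ is the singularity dimension, recalled in section \ref{definitions}.

\begin{cory}\label{sets}
Let $\F$ be a H\"older system.\\
i) If $\Ddim(\F)=\Hdim(\F)$, then $\Hdim$ is lower semi-continuous at $\F$ on $\G$.\\
ii) If $\F$ is finite and $\Ddim(\F)=\min\{d,s(\F)\}$, then the Hausdorff dimension and the upper box dimension of the invariant set are continuous at $\F$ among $C^1$ systems with the same number of maps.
\end{cory}

Part i) applies to affine systems with a common diagonal linear part, whatever their overlaps \cite{FH}. Part ii) applies to affine systems with norms less than $1/2$ for almost every choice of translations \cite{Kae,JPS}. It also applies to the diagonal systems without coordinatewise exact overlaps treated by Rapaport \cite{Ra}. In each case the perturbations may be nonlinear.

Lower semi-continuity for self-similar measures goes back to Hochman and Shmerkin \cite{HS}. The closest earlier result that we know of is due to Feng \cite{Fe}. He proved that the dimension of an ergodic measure of an affine system is lower semi-continuous in the translations, with the matrices fixed. Cao, Pesin and Zhao \cite{CPZ} proved continuity of the subadditive pressure of H\"older repellers, which controls an upper bound for the dimension. Much recent work gives conditions under which the natural upper bound is attained: see \cite{OA,KK} for similarities of the line, \cite{LPZ,Ra} for affine maps, and \cite{LPTX} for nonlinear planar maps. Our theorems also cover systems for which it is not attained.

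Here is an example. For $t\in[0,1]$, let $\F_t$ consist of
\[
f_0(x,y)=\Big(\frac x3,\frac y9\Big),\qquad f_1(x,y)=\Big(\frac{x+t}3,\frac{y+1}9\Big).
\]
The two pieces of the invariant set are disjoint for all $t$, and entropies and exponents do not depend on $t$. Nevertheless $\Ddim(\F_t)$ equals $\log2/\log3$ for $t\ne0$ and $\log2/\log9$ for $t=0$. So continuity fails in Theorems \ref{main} and \ref{measures}.

The example shows that the dimension depends on how the pieces line up along the strongly contracted directions. A proof must keep track of this alignment, in systems that are only $C^1$ and whose strong directions are not the original ones.

We do this by treating dimension as a problem of prediction. Suppose that we know a point of $\Lambda$ to a given precision, together with the first letters of its address, and we try to guess the next letter. In section \ref{entropy} we bound the dimension from above by the total information gained in these guesses. In section \ref{stability} we show that the position of the point can be passed, with little loss, to a predictor that reads only a bounded number of letters. Such a predictor keeps working after a perturbation. In section \ref{dimension} we use it to count the cylinders that meet a small set.

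Several ingredients are borrowed. The conditional entropies are finite-scale versions of those of Ledrappier and Young \cite{LY} and of Feng and Hu \cite{FH}. The sets $W$ come from Katok's construction of horseshoes \cite{Ka}, with control of the Oseledets splitting as in \cite{ACW,CPZ}. Backes and Poletti \cite{BP} showed that convergence of exponents controls the Oseledets spaces, and Proposition \ref{stable1} uses this idea.

\section{Definitions}\label{definitions}

Logarithms are to base $2$. Let $D$ be the set of $C^1$ diffeomorphisms $f$ of $\bar I$ onto subsets of its interior, with $\max\|Df\|<1$. We give $D$ the $C^1$-metric. The space $\G$ consists of the non-empty compact subsets of $D$, with the Hausdorff metric.

Let $F=(f_a)_{a\in\A}\in D^\A$, with $\A$ finite. Fix $k>0$ such that
\[
\|Df_a(x)\|<2^{-k}\qquad(a\in\A,\ x\in\bar I).
\]
We consider only perturbations of $F$ that satisfy the same bound. For a word $u=u_1\cdots u_n$, write $f_u=f_{u_1}\circ\cdots\circ f_{u_n}$. Let $\sigma$ be the left shift on $\A^\Z$ and put $T=\sigma^{-1}$. The coding map is
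\[
\pi_F\omega=\lim_{n\to\infty}f_{\omega_0\cdots\omega_n}(0).
\]
It is continuous, and $\pi_G\to\pi_F$ uniformly as $G\to F$. We write
\[
\omega|j=\omega_{-j}\cdots\omega_{-1}
\]
for the last $j$ letters of the past, so that $f_{\omega|j}(\pi_F\omega)=\pi_FT^j\omega$.

Let $\nu$ be ergodic, with entropy $h(\nu)$, and let $\mu$ be its image under $\pi_F$. By definition, $\dim(F,\nu)$ is the infimum of the Hausdorff dimensions of Borel sets of full $\mu$-measure. We may equally use sets of positive measure: if $\mu(E)>0$, then $\bigcup_uf_u(E)$ has the same dimension as $E$ and has full measure by ergodicity.

The matrices
\[
A^j(\omega)=Df_{\omega|j}(\pi_F\omega),\qquad A=A^1,
\]
form a cocycle over $T$. Write $s_1\ge\cdots\ge s_d$ for the singular values of a matrix. The {\em Lyapunov exponents} of $(F,\nu)$ are the almost sure limits
\[
\chi_r=-\lim_{j\to\infty}\frac1j\log s_r(A^j(\omega)),\qquad k\le\chi_1\le\cdots\le\chi_d .
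\]

Put $\varphi^s=s_1\cdots s_ps_{p+1}^{s-p}$ for $p=\lfloor s\rfloor<d$, and $\varphi^s=|\det|^{s/d}$ for $s\ge d$. The {\em singularity dimension} $s(F)$ is the zero of the strictly decreasing function
\begin{equation}\label{pressure}
P(F,s)=\inf_n\frac1n\log\sum_{u\in\A^n}\ \max_{x\in\Lambda(F)}\varphi^s(Df_u(x)).
\end{equation}

The next definition describes the only geometric property that we need of a perturbed system. It says that two orbits which are close at a late time were already close at a fixed time $m$, at nearly the same exponential rate.

\begin{defn}\label{stable}
Let $\kappa>\kappa'>0$, $m\ge1$ and $G=(g_a)\in D^\A$. For $\omega\in\A^\Z$ and $x\in\bar I$, put
\[
v_j=g_{\omega|j}(x)-g_{\omega|j}(\pi_G\omega).
\]
Let $S_m(G;\kappa,\kappa')$ be the set of $\omega$ such that, for all $x\in\bar I$ and all $t\ge m$,
\[
|v_t|\le2^{-\kappa t}\quad\Longrightarrow\quad|v_m|\le\frac{2^{-\kappa'm}}m .
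\]
A sequence $(G_i,\nu_i)$ is $(\kappa,\kappa')$-stable if
\[
\lim_{m\to\infty}\ \liminf_{i\to\infty}\ \nu_i\big(S_m(G_i;\kappa,\kappa')\big)=1 .
\]
\end{defn}

The complement of $S_m$ is $\sigma$-compact, so $S_m$ is a Borel set. Note that $|v_j|\le2\cdot2^{-kj}$ always holds.

\section{The Entropy Estimate}\label{entropy}

In this section $F\in D^\A$ is arbitrary, $\nu$ is ergodic, and $h=h(\nu)$.

For $R\ge0$ let $Q_R(y)$ be the dyadic cube of side $2^{-\lfloor R\rfloor}$ containing $y$. Let $\omega$ have law $\nu$, and let $z$ be independent of $\omega$ and uniform in $[0,1)^d$. Define
\[
b(m,R)=H\big(\omega_0\ \big|\ \omega|m,\ Q_R(\pi_FT^m\omega+z),\ z\big),\qquad
\beta(\kappa)=\liminf_{m\to\infty}b(m,\kappa m).
\]
Thus $b(m,R)$ is the uncertainty in the next letter of an address, given its first $m$ letters and the position of the point to precision $2^{-R}$.

The dyadic partitions are nested, so $b$ is non-increasing in $R$, and $\beta$ is non-increasing. We also have $b(m,R)\le h_m$, where $h_m=H(\omega_0\mid\omega|m)$ tends to $h$. Hence $0\le\beta\le h$.

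\begin{prop}\label{upper}
$\displaystyle\dim(F,\nu)\le\int_0^{1/k}\big(h-\beta(1/\tau)\big)\,d\tau$.
\end{prop}

\Proof Write $X_R=Q_R(\pi_F\omega+z)$. Every set of positive $\mu$-measure has dimension at least $\dim(F,\nu)$. By Billingsley's lemma, the lower local dimension of $\mu$ along the cubes of any translated dyadic grid is therefore at least $\dim(F,\nu)$ almost everywhere. Fatou's lemma gives
\[
\dim(F,\nu)\le\liminf_{R\to\infty}\frac1RH(X_R\mid z).
\]
Let $N=\lceil R/k\rceil$. Once $z$ and $\omega_0\cdots\omega_{N-1}$ are given, $X_R$ has at most $3^d$ possible values. The chain rule for mutual information and the invariance of $\nu$ give
\begin{align*}
H(X_R\mid z)&\le d\log3+\sum_{m<N}I(X_R;\omega_m\mid\omega_0\cdots\omega_{m-1},z)\\
&=d\log3+\sum_{m<N}\big(h_m-b(m,R)\big).
\end{align*}
Now $\frac1R\sum_{m<N}h_m\to h/k$, while
\[
\frac1R\sum_{m<N}b(m,R)\ge\int_0^{1/k}b(\lfloor\tau R\rfloor,R)\,d\tau .
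\]
If $0<\tau'<\tau$, then $R\le\lfloor\tau R\rfloor/\tau'$ for large $R$. So the lower limit of the integrand is at least $\beta(1/\tau')$. As $\beta$ is monotone, this lower limit is at least $\beta(1/\tau)$ for all but countably many $\tau$. A second use of Fatou's lemma finishes the proof. \QED

\section{The Stability Estimate}\label{stability}

We verify stability in two situations. In both, the derivatives of $F$ are $\alpha$-H\"older with constant $K$, where $0<\alpha\le1$.

\begin{prop}\label{stable1}
Under the hypotheses of Theorem \ref{measures}, the sequence $(F_i,\nu_i)$ is $(\kappa,\kappa')$-stable for all $\kappa>\kappa'>0$.
\end{prop}

\Proof Choose $c\in(\kappa',\kappa)$ and $\gamma>0$ so that $|c-\chi_r|>\gamma$ for all exponents $\chi_r$ of $(F,\nu)$. Let $p$ be the number of exponents less than $c$.

For large $i$, the theorem of Oseledets applied to $(F_i,\nu_i)$ gives an invariant splitting $\R^d=E^+(\omega)\oplus E^-(\omega)$ with $\dim E^+=p$. Here $E^+$ carries the exponents less than $c$, and $E^-$ those greater than $c$. Let $P^\pm$ be the associated projections. If one of the spaces is trivial, the terms involving it are omitted below. We drop the index $i$ from the cocycle and the splitting.

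\smallskip\noindent{\em Step 1: one block.} For $M\ge1$ put
\[
\psi=\log^+\big(2^{(c+\gamma)M}\|A^M|_{E^-}\|\big)+\log^+\big(2^{-(c-\gamma)M}\|(A^M|_{E^+})^{-1}\|\big).
\]
We claim that
\begin{equation}\label{block}
\lim_{M\to\infty}\ \limsup_{i\to\infty}\ \frac1M\int\psi\,d\nu_i=0 .
\end{equation}
Let $s_r$ and $s'_r$ be the singular values of $A^M$ and of $A^M|_{E^-}$. Then $s'_r\ge s_{p+r}$ for all $r$. Since $\chi_{p+1}>c+\gamma$, the first term of $\psi$ is at most
\[
\sum_{r=1}^{d-p}\log\frac{s'_r}{s_{p+r}}+\big|\log s_{p+1}+M\chi_{p+1}\big| .
\]
The $\nu_i$-integral of $\sum_r\log s'_r=\log|\det A^M|_{E^-}|$ is $-M$ times the sum of the last $d-p$ exponents of $(F_i,\nu_i)$. By hypothesis it converges to $-M\sum_{r>p}\chi_r$. The functions $\log s_r$ are continuous on $\A^\Z$ and converge uniformly as $i\to\infty$. So the upper limit of the integral of the first term is at most
\[
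2\sum_{r}\int\big|\log s_r+M\chi_r\big|\,d\nu ,
\]
where the $s_r$ now refer to $F$. This is $o(M)$ by bounded convergence. The second term is handled in the same way, using that the singular values $s''_r$ of $A^M|_{E^+}$ satisfy $s''_r\le s_r$. This proves (\ref{block}).

\smallskip\noindent{\em Step 2: the whole past.} Fix $\eta>0$. Choose $0<\epsilon_0\le\gamma/2$ so small that
\[
\epsilon:=\epsilon_0(1+2c/\gamma)<\min\{k\alpha,\kappa-c\}.
\]
By (\ref{block}) and the maximal ergodic inequality for $T^M$, we can fix $M$ so that the following holds for all large $i$. On a set of $\nu_i$-measure at least $1-\eta$,
\[
\sum_{q<n}\psi(T^{qM}\omega)\le\epsilon_0nM\qquad\text{for all }n .
\]
Let $\omega$ lie in this set. The constants $C_1,C_2,\dots$ below depend on neither $i$ nor $\omega$.

For $0\le j\le l$ write $A_{l,j}=A^{l-j}(T^j\omega)$, and let $E_j^\pm$, $P_j^\pm$ be the spaces and projections at $T^j\omega$. Cutting $[j,l]$ at the multiples of $M$, we get
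\begin{equation}\label{growth}
\begin{aligned}
|A_{l,j}u|&\le C_12^{\epsilon_0l}\,2^{-(c+\gamma)(l-j)}|u|&&(u\in E_j^-),\\
|A_{l,j}u|&\ge C_1^{-1}2^{-\epsilon_0l}\,2^{-(c-\gamma)(l-j)}|u|&&(u\in E_j^+).
\end{aligned}
\end{equation}
Apply this with $l-j=\lceil\frac2\gamma(\epsilon_0j+\log(2C_1))\rceil$. For unit vectors $u^\pm\in E_j^\pm$ it gives
\[
|u^+-u^-|\ge|A_{l,j}(u^+-u^-)|\ge2^{-c(l-j)} .
\]
Hence $\|P_j^\pm\|\le C_22^{2c\epsilon_0j/\gamma}$. Together with (\ref{growth}), this shows that for all $j\le l$,
\begin{equation}\label{green}
\|A_{l,j}P_j^-\|\le C_32^{\epsilon j}2^{-c(l-j)},\qquad
\|A_{l,j}^{-1}P_l^+\|\le C_32^{\epsilon l}2^{c(l-j)} .
\end{equation}

\smallskip\noindent{\em Step 3: the nonlinear orbit.} Let $v_j$ be as in Definition \ref{stable} for $G=F_i$, and suppose that $|v_t|\le2^{-\kappa t}$. The uniform H\"older bound gives $v_{j+1}=A_{j+1,j}v_j+e_j$, with
\[
|e_j|\le K|v_j|^{1+\alpha}\le2K2^{-k\alpha j}|v_j| .
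\]
Solve this recursion forwards in $E^-$ and backwards in $E^+$. For $j_0\le j\le t$ we obtain
\[
v_j=A_{j,j_0}P^-_{j_0}v_{j_0}+A_{t,j}^{-1}P^+_tv_t+\sum_{l=j_0}^{j-1}A_{j,l+1}P^-_{l+1}e_l-\sum_{l=j}^{t-1}A_{l+1,j}^{-1}P^+_{l+1}e_l .
\]
Put $w=\max_{j_0\le j\le t}2^{cj}|v_j|$. By (\ref{green}),
\[
w\le2C_32^{(c+\epsilon)j_0}+C_32^{(c+\epsilon-\kappa)t}+C_4\,w\sum_{l\ge j_0}2^{(\epsilon-k\alpha)l}.
\]
Fix $j_0$ so that the coefficient of $w$ on the right is at most $1/2$. Then $w\le C_5$, independently of $t$ and $x$. In particular $|v_m|\le C_52^{-cm}$ for $j_0\le m\le t$.

Since $c>\kappa'$, it follows that $\omega\in S_m(F_i;\kappa,\kappa')$ for all $m$ beyond a bound that does not depend on $i$ or $\omega$. As $\eta$ was arbitrary, the sequence is stable. \QED

For a general $C^1$ perturbation we control neither the exponents nor the errors $e_j$. We compensate by allowing only selected words. We use the Oseledets--Pesin reduction theorem together with the tempering lemma \cite[Theorem S.2.10 and Lemma S.2.12]{KH}. For our cocycle they say the following.

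\begin{prop}\label{pesin}
Let $\epsilon>0$. On an invariant set of full $\nu$-measure there are measurable functions $L$, with values in $GL_d(\R)$, and $\ell\ge1$, with these properties:\\
i) $\|L(\omega)^{\pm1}\|\le\ell(\omega)$ and $2^{-\epsilon}\le\ell(T\omega)/\ell(\omega)\le2^\epsilon$.\\
ii) $B(\omega)=L(T\omega)A(\omega)L(\omega)^{-1}$ is block diagonal for a fixed orthogonal splitting of $\R^d$. There is one block for each distinct exponent $\chi$, and its singular values lie in $[2^{-\chi-\epsilon},2^{-\chi+\epsilon}]$.
\end{prop}

\begin{lem}\label{cone}
Suppose that $|c-\chi_r|\ge2\epsilon$ for all $r$. There is $\delta\in(0,1)$ with the following property. Let $u_{j+1}=(B_j+E_j)u_j$ for $j_0\le j<t$, where the $B_j$ are matrices as in ii) and $\|E_j\|\le\delta$. Then for $j_0\le m\le t$,
\[
2^{cm}|u_m|\le2\max\big\{2^{cj_0}|u_{j_0}|,\ 2^{ct}|u_t|\big\}.
\]
\end{lem}

\Proof Write $u=u^++u^-$, where $u^+$ lies in the blocks with $\chi<c$ and $u^-$ in the others. Put $\|u\|=\max\{|u^+|,|u^-|\}$. We have $|B_ju^+|\ge2^{-c+\epsilon}|u^+|$ and $|B_ju^-|\le2^{-c-\epsilon}|u^-|$. So if $\delta$ is small, then $|u^-_{j+1}|\le2^{-c}\|u_j\|$ for all $j$, and $|u^+_{j+1}|\ge2^{-c}\|u_j\|$ whenever $|u_j^+|\ge|u_j^-|$.

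It follows that the sequence never leaves the cone $|u^+|\ge|u^-|$ after entering it. If $u_m$ is in the cone, then $2^{cj}\|u_j\|$ is non-decreasing on $[m,t]$. If not, it is non-increasing on $[j_0,m]$. \QED

\begin{prop}\label{stable2}
Let $F$ be a finite H\"older family, let $\nu$ be ergodic, and let finitely many pairs $\kappa>\kappa'>0$ be given. For $n$ in an infinite set of integers, there are sets $W_n\subset\A^n$ and $C^1$-neighborhoods $\mathcal U_n$ of $F$ such that:\\
i) $\nu_{W_n}\to\nu$ weakly and $h(\nu_{W_n})\to h(\nu)$.\\
ii) For any choice of $G_n\in\mathcal U_n$, the sequence $(G_n,\nu_{W_n})$ is $(\kappa,\kappa')$-stable for each of the given pairs.
\end{prop}

\Proof For each pair choose $c\in(\kappa',\kappa)$ that is not an exponent. Choose $\epsilon\in(0,1)$ with $2\epsilon<k\alpha$ such that, for every pair and every $r$,
\[
|c-\chi_r|\ge2\epsilon,\qquad\kappa'+2\epsilon\le c\le\kappa-\epsilon .
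\]
Take $L$, $\ell$, $B$ from Proposition \ref{pesin}, and note that $\|B\|\le1$. Take $\delta$ so that Lemma \ref{cone} holds for every pair.

\smallskip\noindent{\em Step 1: the words.} Fix $\ell_*$ with $\nu(\ell\le\ell_*)>0$. Fix $0<\rho\le\delta/4$ with $2\ell_*^2K(2\rho)^\alpha\le\delta/8$. There is a set $Y\subset\{\ell\le\ell_*\}$ of positive measure such that
\[
|\pi_F\omega-\pi_F\omega'|\le\rho,\qquad\|L(\omega)L(\omega')^{-1}-\mathrm{Id}\|\le\rho\qquad(\omega,\omega'\in Y).
\]
The theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov give a set $Z$ with $\nu(Z)>1-\nu(Y)^2/4$, on which each of the following limits is uniform:
\begin{itemize}
\item $\frac1n\sum_{r<n}\delta_{\sigma^r\omega}\to\nu$;
\item $-\frac1n\log\nu[\omega_0\cdots\omega_{n-1}]\to h(\nu)$;
\item $\frac1n\#\{0\le r<n:\ell(\sigma^r\omega)\le M\}\to\nu(\ell\le M)$, for each integer $M$.
\end{itemize}
By ergodicity, $\nu(Y\cap\sigma^{-n}Y)\ge\nu(Y)^2/2$ for infinitely many $n$. We use only such $n$, and only those with $2\cdot2^{-kn}\le\rho$.

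Let $W_n$ be the set of words $\omega_0\cdots\omega_{n-1}$ with $\omega\in Y\cap\sigma^{-n}Y\cap Z$. For each $w\in W_n$, fix one such sequence $\omega^w$. The set $Y\cap\sigma^{-n}Y\cap Z$ has measure at least $\nu(Y)^2/4$, so the second limit gives $\frac1n\log|W_n|\to h(\nu)$. The first limit gives $\nu_{W_n}\to\nu$. This proves i).

\smallskip\noindent{\em Step 2: coordinates along a concatenation.} Let $\xi\in\A^\Z$ be a concatenation of words of $W_n$, with a given division into words. If position $s$ carries the letter with index $r\in[0,n)$ of the word $w$, put $\zeta_s=\sigma^r\omega^w$. Put $\zeta'_s=\sigma\zeta_{s-1}$. Then $\zeta'_s=\zeta_s$ unless a word starts at $s$, and in that case both lie in $Y$.

Let $e(s)\in[0,n)$ be the least $e\ge0$ such that a word starts at $s+e$. We have
\begin{equation}\label{shadow}
\ell(\zeta_s),\ \ell(\zeta'_s)\le\ell_*2^{\epsilon e(s)},\qquad
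|\pi_F\sigma^s\xi-\pi_F\zeta'_s|\le2\rho\,2^{-ke(s)} .
\end{equation}
The first bound follows from Proposition \ref{pesin} i). If $e(s)=0$, the second holds because $\sigma^s\xi$ and $\zeta_s$ share their letters $0,\dots,n-1$, and $\zeta_s,\zeta'_s\in Y$. The general case follows by applying the $e(s)$ common maps.

Let $G\in D^\A$, $y\in\bar I$ and $a=\xi_{s-1}$. Since $A(\zeta'_s)=Df_a(\pi_F\zeta'_s)$, we can write
\begin{equation}\label{chart}
L(\zeta_{s-1})\,Dg_a(y)\,L(\zeta_s)^{-1}=\big(B(\zeta'_s)+E\big)\,L(\zeta'_s)L(\zeta_s)^{-1},
\end{equation}
where
\begin{align*}
\|E\|\le{}&2\ell(\zeta'_s)^2K\,|\pi_F\sigma^s\xi-\pi_F\zeta'_s|^\alpha\\
&+2\ell(\zeta'_s)^2\big(\|Dg_a-Df_a\|_\infty+K\|\pi_G-\pi_F\|_\infty^\alpha\big)\\
&+2\ell(\zeta'_s)^2K\,|y-\pi_G\sigma^s\xi|^\alpha .
\end{align*}
Only the H\"older constant of $F$ appears here. The first term is at most $\delta/8$, by (\ref{shadow}) and the choice of $\rho$. Since $\ell(\zeta'_s)\le\ell_*2^{\epsilon n}$, the second term is at most $\delta/8$ for all $G$ in a $C^1$-neighborhood $\mathcal U_n$ of $F$, uniformly in $\xi$ and $s$. The last factor in (\ref{chart}) is within $\rho$ of the identity. So for $G\in\mathcal U_n$, the matrix (\ref{chart}) is within $\delta$ of $B(\zeta'_s)$ whenever the third term is at most $\delta/8$.

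\smallskip\noindent{\em Step 3: stability.} Let $G\in\mathcal U_n$, let $M\ge\ell_*$ be an integer, and suppose that $\ell(\zeta_0)\le M$. Then
\[
\ell(\zeta_{-j}),\ \ell(\zeta'_{-j})\le M2^{\epsilon j}\qquad(j\ge0).
\]
Indeed, if no word starts in $[-j,0]$, this follows from Proposition \ref{pesin} i). Otherwise $e(-j)\le j$, and it follows from (\ref{shadow}).

Let $v_j$ be as in Definition \ref{stable}, with $\omega=\xi$. Let $y$ lie on the segment from $\pi_G\sigma^{-j}\xi$ to $g_{\xi|j}(x)$. For $s=-j$, the third term above is at most $4KM^22^{(2\epsilon-k\alpha)j}$. This is at most $\delta/8$ for $j\ge j_0$, where $j_0$ depends on $M$ but not on $n$ or $G$. Integrating (\ref{chart}) along the segment, we see that Lemma \ref{cone} applies to $u_j=L(\zeta_{-j})v_j$.

If $j_0\le m\le t$ and $|v_t|\le2^{-\kappa t}$, the lemma gives
\[
|v_m|\le2M^22^{(\epsilon-c)m}\max\big\{2\cdot2^{(c+\epsilon)j_0},\ 2^{(c+\epsilon-\kappa)t}\big\}\le C(M)\,2^{-(\kappa'+\epsilon)m}.
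\]
Thus $\xi\in S_m(G;\kappa,\kappa')$ for all $m\ge m_0(M)$, where $m_0(M)$ does not depend on $n$ or $G$.

In the random concatenation that defines $\nu_{W_n}$, the probability that $\ell(\zeta_0)\le M$ tends to $\nu(\ell\le M)$, by the third limit in Step 1. Letting $M\to\infty$ proves ii). \QED

\section{The Dimension Estimate}\label{dimension}

We now show that along a stable sequence, the upper bound of Proposition \ref{upper} for the limit becomes a lower bound for the approximating systems.

\begin{prop}\label{lower}
Let $F_i\to F$ in $D^\A$ and $\nu_i\to\nu$ weakly, where all the measures are ergodic and $h(\nu_i)\to h=h(\nu)$. Let $\theta>0$, $J=\lceil1/(k\theta)\rceil$ and $\kappa_j=1/(j\theta)$. Suppose that $(F_i,\nu_i)$ is $(\kappa_j,\kappa_{j+1})$-stable for $1\le j\le J$. Then
\[
\liminf_{i\to\infty}\dim(F_i,\nu_i)\ge\dim(F,\nu)-2\theta h .
\]
\end{prop}

\Proof The functions $b$ and $\beta$ are those of $(F,\nu)$. Write $\beta_j=\beta(\kappa_{j+1})$. Fix $\eta\in(0,1/2)$ and put $\eta'=6\eta+\eta\log(|\A|/\eta)$.

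\smallskip\noindent{\em Step 1: the predictors.} For each $j\le J$ choose $m=m_j\ge d|\A|/\eta^2$ such that
\[
b(m,\kappa_{j+1}m)\le\beta_j+\eta,\qquad
\liminf_{i\to\infty}\nu_i\big(S_m(F_i;\kappa_j,\kappa_{j+1})\big)>1-\eta .
\]
Abbreviate $Q=Q_{\kappa_{j+1}m}$. For $a\in\A$, $u\in\A^m$ and $y\in\R^d$, define
\[
q_j(a\mid u,y)=\frac\eta{|\A|}+(1-\eta)\int_{[0,1)^d}\nu\Big(\omega_0=a\ \Big|\ \omega|m=u,\ Q(\pi_FT^m\omega+z)=Q(y+z)\Big)\,dz .
\]
If the condition has measure zero, we use the uniform distribution on $\A$. Then $q_j(\cdot\mid u,y)$ is a probability vector with entries at least $\eta/|\A|$.

The set of $z$ with $Q(y+z)\ne Q(y'+z)$ has measure at most $d\,2^{\kappa_{j+1}m}|y-y'|$. So $q_j$ is continuous in $y$. Since $d/m\le\eta^2/|\A|$, we also have
\begin{equation}\label{lipschitz}
|y-y'|\le\frac{2^{-\kappa_{j+1}m}}m\quad\Longrightarrow\quad q_j(a\mid u,y')\ge(1-\eta)\,q_j(a\mid u,y).
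\end{equation}

For $G\in D^\A$, put
\[
\phi_j^G(\omega)=-\log q_j(\omega_0\mid\omega|m,\ \pi_GT^m\omega).
\]
Jensen's inequality and $-\log(1-\eta)\le2\eta$ give
\[
\int\phi_j^F\,d\nu\le b(m,\kappa_{j+1}m)+2\eta\le\beta_j+3\eta .
\]
The functions $\phi_j^{F_i}$ are continuous and converge uniformly to $\phi_j^F$. Hence, for all large $i$ and all $j\le J$,
\[
\int\phi_j^{F_i}\,d\nu_i\le\beta_j+4\eta,\qquad
\nu_i\big(S_{m_j}(F_i;\kappa_j,\kappa_{j+1})\big)\ge1-\eta,\qquad h(\nu_i)>h-\eta .
\]
Fix such an $i$ and write $G=F_i$. Define
\[
\psi_j=\begin{cases}\phi_j^G+2\eta&\text{on }S_{m_j}(G;\kappa_j,\kappa_{j+1}),\\ \log(|\A|/\eta)&\text{elsewhere.}\end{cases}
\]
Then $\psi_j\ge0$ and $\int\psi_j\,d\nu_i\le\beta_j+\eta'$.

\smallskip\noindent{\em Step 2: typical addresses.} For an integer $R$ put $N=\lfloor J\theta R\rfloor$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, there are a set $\Omega$ with $\nu_i(\Omega)>0$ and a number $R_0$ such that, for $\omega\in\Omega$ and $R\ge R_0$,
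\begin{align}
\nu_i[\omega_0\cdots\omega_{N-1}]&\le2^{-J\theta R(h-\eta)},\label{smb}\\
\sum_{j=1}^J\ \sum_{(j-1)\theta R\le t<j\theta R}\psi_j(\sigma^t\omega)&\le\theta R\sum_{j=1}^J(\beta_j+2\eta').\label{birkhoff}
\end{align}

\smallskip\noindent{\em Step 3: counting.} Let $V$ be a Borel set of diameter at most $2^{-R}$, with $R\ge R_0$. To each word $u$ of length $t<N$ we attach a probability vector $p(\cdot\mid u)$ on $\A$, depending only on $u$ and $V$.

Let $j$ be the index with $(j-1)\theta R\le t<j\theta R$. If $t\ge m_j$ and $g_u(\bar I)$ meets $V$, choose $x_u\in\bar I$ with $g_u(x_u)\in V$. Let $u'$ consist of the last $m_j$ letters of $u$, and put
\[
p(a\mid u)=q_j\big(a\mid u',\ g_{u'}(x_u)\big).
\]
In all other cases let $p(\cdot\mid u)$ be uniform. The products
\[
p(u_0\cdots u_{N-1})=\prod_{t<N}p(u_t\mid u_0\cdots u_{t-1})
\]
form a probability vector on $\A^N$.

Suppose that $\omega\in\Omega$ and $\pi_G\omega\in V$. Let $u=\omega_0\cdots\omega_{t-1}=(\sigma^t\omega)|t$, with $j$ as above and $t\ge m_j$. Both $g_u(x_u)$ and $g_u(\pi_G\sigma^t\omega)=\pi_G\omega$ lie in $V$, so their distance is at most $2^{-R}\le2^{-\kappa_jt}$. If $\sigma^t\omega\in S_{m_j}(G;\kappa_j,\kappa_{j+1})$, it follows that
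\[
\big|g_{u'}(x_u)-\pi_GT^{m_j}\sigma^t\omega\big|\le\frac{2^{-\kappa_{j+1}m_j}}{m_j},
\]
and (\ref{lipschitz}) gives
\[
-\log p(\omega_t\mid u)\le\psi_j(\sigma^t\omega).
\]
If $\sigma^t\omega$ is not in that set, the same inequality holds because $p\ge\eta/|\A|$. By (\ref{birkhoff}),
\[
p(\omega_0\cdots\omega_{N-1})\ge C^{-1}2^{-\theta R\sum_j(\beta_j+2\eta')},\qquad C=|\A|^{\max_jm_j}.
\]
Since $p$ has total mass one, $\Omega\cap\pi_G^{-1}V$ meets at most $C2^{\theta R\sum_j(\beta_j+2\eta')}$ cylinders of length $N$. By (\ref{smb}),
\[
\nu_i(\Omega\cap\pi_G^{-1}V)\le C2^{-sR},\qquad s=\theta\sum_{j=1}^J(h-\beta_j)-J\theta(\eta+2\eta').
\]

\smallskip\noindent{\em Step 4: conclusion.} The mass distribution principle, applied to the image of $\nu_i|_\Omega$, gives $\dim(F_i,\nu_i)\ge s$ for all large $i$. Let $\eta\to0$. The function $\tau\mapsto h-\beta(1/\tau)$ is non-increasing with values in $[0,h]$, so
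\begin{align*}
\liminf_{i\to\infty}\dim(F_i,\nu_i)&\ge\theta\sum_{j=1}^J(h-\beta_j)\ge\int_{2\theta}^{(J+2)\theta}\big(h-\beta(1/\tau)\big)\,d\tau\\
&\ge\int_0^{1/k}\big(h-\beta(1/\tau)\big)\,d\tau-2\theta h .
\end{align*}
Now apply Proposition \ref{upper}. \QED

\noindent{\bf Proof of Theorem \ref{measures}:} By Proposition \ref{stable1}, Proposition \ref{lower} applies for every $\theta>0$. \QED

\noindent{\bf Proof of Theorem \ref{robust}:} Choose $\theta$ with $2\theta h(\nu)<\epsilon$. Apply Proposition \ref{stable2} to the pairs $(\kappa_j,\kappa_{j+1})$, $1\le j\le J$, and shrink $\mathcal U_n$ so that it lies within distance $1/n$ of $F$. If the theorem were false, each $\mathcal U_n$ would contain a family $G_n$ with $\dim(G_n,\nu_{W_n})<\dim(F,\nu)-\epsilon$. The sequence $(G_n,\nu_{W_n})$ would then contradict Proposition \ref{lower}. \QED

\noindent{\bf Proof of Theorem \ref{main}:} Let $\epsilon>0$. Choose a finite family $F$ in $\F$ and an ergodic $\nu$ with $\dim(F,\nu)>\Ddim(\F)-\epsilon$. Take $W$ and $\mathcal U$ from Theorem \ref{robust}. Every system $\F'$ close enough to $\F$ contains the members of some $G\in\mathcal U$. Therefore $\Ddim(\F')\ge\dim(G,\nu_W)>\Ddim(\F)-2\epsilon$. \QED

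\noindent{\bf Proof of Corollary \ref{affine}:} After a rescaling, the given maps and all nearby affine maps belong to $D$. Their derivatives are constant. The Bernoulli measure and its entropy depend continuously on the weights. By the theorem of Avila, Eskin and Viana \cite{AEV}, all Lyapunov exponents of an i.i.d.\ product of finitely many invertible matrices depend continuously on the matrices and on the positive weights. So Theorem \ref{measures} applies. \QED

\noindent{\bf Proof of Corollary \ref{sets}:} Part i) follows from Theorem \ref{main} and the inequality $\Ddim\le\Hdim$.

For part ii), Feng and Simon \cite{FS} proved that the upper box dimension of $\Lambda(G)$ is at most $s(G)$ for every finite $C^1$ system $G$. So both dimensions lie between $\Ddim(G)$ and $\min\{d,s(G)\}$. By (\ref{pressure}), $P(G,s)$ is an infimum of continuous functions of $G$, and hence $s(G)$ is upper semi-continuous. The lower bound is lower semi-continuous at $\F$, and the two bounds agree there. \QED

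\noindent{\bf Remark:} Das and Simmons \cite{DS} constructed affine systems in $\R^3$ with $\Ddim<\Hdim$. At such a system, Theorem \ref{main} gives only $\liminf_{\F'\to\F}\Hdim(\F')\ge\Ddim(\F)$. We do not claim that the Hausdorff dimension of the invariant set is lower semi-continuous there.

\end{document}
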